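# Rotational cmc hypersurfaces of spheres: an exact classification up to the critical dimension seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the moduli space of rotational constant mean curvature (cmc) hypersurfaces of $S^{n+1}$ for $n\le 7$, and decide exactly which are compact and which are embedded. The bound is sharp: for every $n\ge 8$ the classification fails, even among compact embedded hypersurfaces. The method also solves the closing problem for a family of Weingarten surfaces in $S^3$, and for cmc surfaces in $H^3$ invariant under hyperbolic rotations.

## 1. Introduction

A rotational hypersurface of $S^{n+1}$ has a principal curvature $\lambda$ along its $(n-1)$-dimensional orbits and a principal curvature $\mu$ along its profile curve. We call it a *Delaunay hypersurface* if $(n-1)\lambda+\mu=nH$ is constant, $\lambda$ is not constant, and the profile is maximally extended. Among rotational cmc hypersurfaces this excludes only round spheres and Clifford products $S^{n-1}\times S^1$.

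We choose the normal so that $\lambda>\mu$; then $H$ can have either sign. Each Delaunay hypersurface has the form

$$
(s,\xi)\mapsto\big(r\xi,\ \sqrt{1-r^2}\,e^{i\psi}\big)\in\mathbb R^n\times\mathbb C,\qquad \xi\in S^{n-1},
$$

where, for a constant $C>0$,

$$
\lambda=H+Cr^{-n},\qquad r'^2=1-r^2-r^2\lambda^2,\qquad \psi'=\frac{r\lambda}{1-r^2}.
$$

The function $r$ has a least period $P$. During one period the profile is rotated through the angle

$$
K=\int_0^P\Big(\frac{r\lambda}{1+r}-\mu\Big)ds,
$$

which equals $\psi(P)-\psi(0)$ when $H\ge0$ (see Section 2). Let $m=2\pi/K$, the number of bulges per turn, and put

$$
b_n(m)=\frac{(m^2-2)\sqrt{n-1}}{n\sqrt{m^2-1}}.
$$

### Previous results

Polly [Po], continuing [HPP], classifies the rotational cmc surfaces of $S^3$ and $H^3$ by parametrizing them with Jacobi elliptic functions. In $S^3$ he gives a transcendental equation for the profile to close, without determining its solutions. He points to the analogous problem for hyperbolic rotations in $H^3$.

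The description by quadratures in higher dimensions is classical [O1, dCD]. The best global results I know are the following.

* **Existence.** For all integers $n,m\ge2$ and every $H$ between $\cot(\pi/m)$ and $b_n(m)$, Perdomo [Pe] constructs a compact embedded example.
* **The case $n=2$.** Andrews and Li [AL] prove that $K$ is monotone in $C$ for $H\geq 0$. Hence Perdomo's tori are unique and there are no further embedded ones.
* **The case $H=0$.** Otsuki [O2] proves monotonicity in every dimension, and also for real values of $n$.
* **The Euclidean limit.** Unduloids in a slab of $\mathbb R^{n+1}$ are unstable for $n\le7$ (Pedrosa and Ritoré [PR]; see the summary in [KM]). This is closely tied to monotonicity of their period. Unduloids near the cylinder are analysed in [LXX]. Numerical work of Koiso and Miyamoto [KM] indicates that the Euclidean period is monotone exactly for $n\le7$.

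To my knowledge, uniqueness and completeness of Perdomo's list were not known for any $n\ge3$.

### New results

**Theorem A.** *Let $2\le n\le7$. The map $M\mapsto(H,m)$ is a bijection from the congruence classes of Delaunay hypersurfaces of $S^{n+1}$ onto*

$$
\{(H,m)\in\mathbb R^2:\ m>1,\ \cot(\pi/m)<H<b_n(m)\}.
$$

*The profile closes, so that $M$ is compact, if and only if $m$ is rational. The hypersurface is embedded if and only if $m$ is an integer.*

Thus, for $n\le7$, the compact embedded rotational cmc hypersurfaces are the round spheres, the Clifford products, and exactly one hypersurface for each integer $m\ge2$ and each $H\in(\cot(\pi/m),b_n(m))$. The new cases are $3\le n\le7$ with $H\neq0$.

**Theorem B.** *Let $n\ge8$. For every sufficiently large $H$ there is an integer $m\geq2$ such that two non-congruent compact embedded Delaunay hypersurfaces of $S^{n+1}$ have the invariants $(H,m)$. If $n\ge9$, one can choose $m$ with $H>\max\{\cot(\pi/m),b_n(m)\}$, so these hypersurfaces lie outside Perdomo's range.*

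There are also two consequences for surfaces.

**Theorem C.**

1. *Let $1/6\le a\le6$. Theorem A holds, with $n=a+1$, for the rotational surfaces of $S^3$ with non-constant $\lambda$ on which $a\lambda+\mu=(a+1)H$ is constant.*
2. *Let $\rho>0$. Consider the cmc surfaces of $H^3$ with $|H|=\coth2\rho$ that are invariant under hyperbolic rotations and have non-constant principal curvatures. With the rotation angle $K$ defined in (4), the number $|K|/2\pi$ maps their congruence classes bijectively onto $(1,\cosh\rho)$. The profile closes exactly when this number is rational. None of these surfaces is embedded.*

The main step is an integral formula (Lemma 3) which reduces monotonicity of $K$ to an elementary inequality. The use of contour deformation for such periods goes back to [O2, AL]. I do not determine the exact number of hypersurfaces with given $(H,m)$ when $n\ge8$.

## 2. The profile curve

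We treat the sphere ($\kappa=1$) and hyperbolic rotations in $H^3$ ($\kappa=-1$) together. For $\kappa=1$ we allow any real $n>1$, which covers Theorem C(1). For $\kappa=-1$ we take $n=2$ and $|H|>1$.

The profile is a unit speed curve $\gamma=(r,\gamma_1,\gamma_2)$ in $S^2$ or $H^2$, with $r>0$ and $\gamma_1^2+\gamma_2^2=\kappa(1-r^2)$. It generates $(r\xi,\gamma_1,\gamma_2)$, where $\xi$ runs through a unit sphere or a unit hyperbola. Its unit normal $\nu$ satisfies $\gamma''=-\kappa\gamma+\mu\nu$ and $\nu'=-\mu\gamma'$. The first coordinate of $\nu$ is $-z$, where $z=r\lambda$. Hence

$$
r''=-\kappa r-\mu z,\qquad z'=\mu r',\qquad r'^2+z^2=\kappa(1-r^2). \tag{1}
$$

The relation $(n-1)\lambda+\mu=nH$ implies that $C=r^{n-1}z-Hr^n$ is constant. Therefore

$$
z=Hr+Cr^{1-n},\qquad \lambda-\mu=nCr^{-n}. \tag{2}
$$

The case $C=0$ is umbilic, and our choice of normal means $C>0$. Conversely, a solution of (1) and (2) determines a profile through the Frenet equations.

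Set

$$
h=\sqrt{H^2+\kappa},\qquad c=H/h,\qquad \delta=1-2/n,
$$

and define $g>0$ and $w\in\mathbb R$ by $C=h(g/h)^n$ and $r=(g/h)e^{-w/n}$. Then $\lambda=H+he^w$, and

$$
r'^2=g^2\big(E-V(w)\big),\qquad E=\kappa/g^2,\qquad V(w)=e^{\delta w}(2\cosh w+2c). \tag{3}
$$

The function $e^{-\delta w}V'=(1+\delta)e^w+2c\delta-(1-\delta)e^{-w}$ has positive derivative and is onto $\mathbb R$. So $V$ has exactly one critical point, a nondegenerate minimum with value $E_0=E_0(c)$. Also $V\to\infty$ at both ends.

Non-constant solutions therefore exist exactly when $E>E_0$, and they oscillate periodically between two radii $r_1<r_2$. Put $g_0=|E_0|^{-1/2}$.

* For $\kappa=1$ we have $|c|<1$ and $E_0>0$, and the parameter range is $0<g<g_0$.
* For $\kappa=-1$ we need $E_0=2+2c<0$, that is, $H<-1$. The parameter range is $g>g_0$.

The pair $(H,g)$ is a complete congruence invariant. Indeed, it determines the profile up to congruence, and conversely $H$ and the maximum of $\lambda-\mu=nhe^w$ determine $E$.

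Define

$$
T(E)=\int_{V<E}\frac{e^{\delta w}\,dw}{\sqrt{E-V(w)}}.
$$

Substitute $V-E_0=v^2$ and then $v=\sqrt{E-E_0}\,\sin\phi$. This shows that $T$ is positive and real analytic in $(c,E)$, up to and including $E=E_0(c)$.

### The rotation angle

The profile can meet the centre $r=1$ only if $C=-H$. Suppose for the moment that $C\ne-H$, and write

$$
\gamma_1+i\gamma_2=\sqrt{\kappa(1-r^2)}\,e^{i\psi},\qquad z+ir'=\sqrt{\kappa(1-r^2)}\,e^{i\vartheta}.
$$

After a reflection if necessary, (1) gives

$$
\psi'=\frac{z}{\kappa(1-r^2)},\qquad \vartheta'=-\mu-\kappa r\psi'.
$$

Define

$$
K=\int_0^P(\psi'+\kappa\vartheta')\,ds=\kappa\int_0^P\Big(\frac z{1+r}-\mu\Big)ds. \tag{4}
$$

The last expression makes sense also when $C=-H$. It is analytic in $g$ by the substitution just used.

While $r$ increases from $r_1$ to $r_2$ we take $\vartheta\in[0,\pi]$. Its end value $\vartheta_i$ is $0$ if $z(r_i)>0$, and $\pi$ if $z(r_i)<0$. With $\Theta=\psi(P)-\psi(0)$ we obtain

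$$
K=\Theta+2\kappa(\vartheta_2-\vartheta_1). \tag{5}
$$

Thus $\gamma(s+P)$ is $\gamma(s)$ rotated through $K$. By continuity this also holds when $C=-H$. In particular, **the profile closes if and only if $K\in2\pi\mathbb Q$.**

**Lemma 1.** *We have*

$$
\frac{dK}{dg}=-\frac{4\,T'(E)}{hg^2},\qquad
\lim_{g\to g_0}K=\frac{2\pi\operatorname{sgn}\lambda_0}{\sqrt{1+\kappa(n-1)\lambda_0^2}}, \tag{6}
$$

*where $\lambda_0$ is the value of $\lambda$ on the constant solution. It satisfies $nH=(n-1)\lambda_0-\kappa/\lambda_0$. If $\kappa=1$, then $\lambda_0>0$ and*

$$
hK=2g\,T(g^{-2})+2\int_g^{g_0}T(x^{-2})\,dx,\qquad
\frac2h\int_0^{g_0}T(x^{-2})\,dx=2\operatorname{arccot}H, \tag{7}
$$

*where $\operatorname{arccot}$ takes values in $(0,\pi)$.*

*Proof.* Let $I=\int_0^Pr^{1-n}ds$. Changing variables with (3) gives $nCI=2gT/h$. Since $\kappa\psi'+r\vartheta'=z-r\mu=nCr^{1-n}$, we have

$$
\kappa K=\frac{2g}{h}T+A,\qquad
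A=\int_0^P(1-r)\vartheta'\,ds=2\big[(1-r)\vartheta\big]_{r_1}^{r_2}+2\int_{r_1}^{r_2}\vartheta\,dr.
$$

Here $\vartheta=\arccos\big(z/\sqrt{\kappa(1-r^2)}\big)$. If we extend $\vartheta$ by its constant end values, we may replace $[r_1,r_2]$ by a slightly larger fixed interval without changing $A$. On $(r_1,r_2)$ we have $\partial_C\vartheta=-r^{1-n}/r'$, so $dA/dC=-I$. Since $dC/dg=nC/g$, it follows that $dA/dg=-2T/h$. This proves the derivative formula for $C\ne-H$, and by continuity for all $C$.

On the constant solution, (1) gives $\mu=-\kappa/\lambda_0$, $r^{-2}=1+\kappa\lambda_0^2$ and $\psi'=1/(r\lambda_0)$. Linearizing the equation for $r''$ gives a frequency $\omega$ with

$$
\omega^2=(\lambda_0-\mu)\big((n-1)\lambda_0-\mu\big)
=\frac{(1+\kappa\lambda_0^2)\big(1+\kappa(n-1)\lambda_0^2\big)}{\lambda_0^2}.
$$

Nearby $z$ has no zero, so $K=\Theta\to2\pi\psi'/\omega$ and $A\to0$. This proves (6) and the first formula in (7). For $\kappa=1$, the inequality $\lambda_0>\mu$ forces $\lambda_0>0$.

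Finally, for $\kappa=1$, the number $A$ is the area of

$$
\{(X,Y,Z)\in S^2:\ X>0,\ Z>HX+CX^{1-n}\}.
$$

Indeed, the slice $X=r$ has angular length $0=2\vartheta_1$ for $r<r_1$, length $2\vartheta$ for $r_1<r<r_2$, and length $2\vartheta_2$ for $r>r_2$. The area is the integral of this length over $0<r<1$. As $C\to0$ the region increases to a lune of area $2\operatorname{arccot}H$. ∎

A *self-intersection* is an equality $\gamma(s_1)=\gamma(s_2)$ with $s_1\neq s_2$ where $s_1-s_2$ is not a period of $\gamma$. Since $r>0$, the hypersurface has self-intersections exactly when its profile does.

**Lemma 2.** *Suppose $|K|\notin\{0,2\pi\}$. If $z$ has no zero and $2\pi/|K|$ is an integer, then $\gamma$ is a simple closed curve. Otherwise $\gamma$ has a self-intersection.*

*Proof.* Since $\lambda$ is strictly decreasing in $r$, there are three cases.

*(a) $z$ has no zero.* Then $K=\Theta$, and $\gamma$ is a polar graph $r=R(\psi)$, where $R$ has least period $|K|$. If $2\pi/|K|$ is an integer, the graph is simple and closed. Otherwise $R(\psi+2\pi)-R(\psi)$ is not identically zero. It has mean zero, so it vanishes somewhere, which gives a self-intersection.

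*(b) $z(r_1)>0>z(r_2)$.* Normalize $r(0)=r_1$ and $\psi(0)=0$. Then $\psi$ increases near $0$ and decreases near $P/2$, and $\psi(P/2)=\Theta/2\neq0$ by (5). If $\Theta<0$, then $\psi(s)=0$ for some $s\in(0,P/2)$, and $\gamma(s)=\gamma(-s)$. If $\Theta>0$, then $\psi(s)=\Theta/2$ for some such $s$, and $\gamma(s)=\gamma(P-s)$.

*(c) $z(r_i)=0$ for some $i$.* Then $r_i=1$. The curve passes through the centre once per period, and its velocity there is rotated through $K$ each time. This gives a self-intersection unless $K\in2\pi\mathbb Z$, in which case $|K|\ge4\pi$. Between two passages $z$ has constant sign, so $\vartheta$ changes by at most $\pi$. By (4), $\psi$ then changes by at least $3\pi$. Hence two parameters symmetric about the midpoint have equal $r$ and values of $\psi$ differing by $2\pi$. ∎

## 3. Monotonicity

In this section $-1<c\le1$, so $E_0>0$. The endpoint $c=1$ is the Euclidean limit $H\to\infty$. Put

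$$
\zeta=e^{i\pi\delta},\qquad U(x)=e^{\delta x}(2\cosh x-2c)\ge0.
$$

**Lemma 3.** *For $0\le\delta<1$ and $E>E_0$, with the principal square root,*

$$
T(E)=\operatorname{Re}\int_{\mathbb R}\frac{\zeta e^{\delta x}\,dx}{\sqrt{E+\zeta U(x)}}. \tag{8}
$$

*In particular, $T(E)\to0$ as $E\to\infty$.*

*Proof.* We first count the zeros of $E-V$ in the rectangle $|\operatorname{Re}w|\le L$, $|\operatorname{Im}w|\le\pi$, for large $L$.

On the horizontal sides, $E-V(x\pm i\pi)=E+\zeta^{\pm1}U(x)$. This is nonzero and lies in the sector $|\arg|\le\pi\delta$, and its argument tends to $\pm\pi\delta$ at both ends. These sides therefore contribute $o(1)$ to the change of argument.

On the right side $V\sim e^{(1+\delta)w}$, and on the left side $V\sim e^{-(1-\delta)w}$. These sides contribute $2\pi(1+\delta)+o(1)$ and $2\pi(1-\delta)+o(1)$. The total is $4\pi$. So the two real zeros $w_1<w_2$ are the only zeros in $|\operatorname{Im}w|\le\pi$.

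On $0\le\operatorname{Im}w\le\pi$, choose the branch of $\arg(E-V)$ that vanishes on $(w_1,w_2)$. It equals $\pi$ on $(-\infty,w_1)$ and $-\pi$ on $(w_2,\infty)$. Consequently

$$
T(E)=\operatorname{Re}\int_{\mathbb R}e^{\delta w}(E-V)^{-1/2}dw.
$$

Going up the far right side raises the argument from $-\pi$ to $\pi\delta+o(1)$. So our branch is the principal one on $\operatorname{Im}w=\pi$. The integrand decays exponentially at both ends of the strip, and its singularities at $w_1,w_2$ are integrable. Moving the contour to $\operatorname{Im}w=\pi$ proves (8).

Finally, $|E+\zeta U|\ge\cos(\pi\delta/2)(E+U)$, so dominated convergence gives $T\to0$. ∎

The same bound allows us to differentiate (8):

$$
-2T'(E)=\int_{\mathbb R}e^{\delta x}\operatorname{Re}\big[\zeta(E+\zeta U)^{-3/2}\big]dx. \tag{9}
$$

For $n>4$ this integrand can change sign. We control it with the weighted width

$$
\ell(u)=\int_{U<u}e^{\delta x}dx.
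$$

**Lemma 4.** *Let $4<n\le7$ and $\sigma=1-\frac1{2\delta}=\frac{n-4}{2(n-2)}$. Then $u\ell'(u)>\sigma\ell(u)$ for all $u>\min U$.*

*Proof.* Let $x_-<x_+$ be the two solutions of $U=u$. Then

$$
\frac{u\ell'}{\ell}=\frac{\delta}{e^{\delta x_+}-e^{\delta x_-}}
\left(\frac{e^{\delta x_+}U(x_+)}{|U'(x_+)|}+\frac{e^{\delta x_-}U(x_-)}{|U'(x_-)|}\right). \tag{10}
$$

The right side is unchanged if we translate $U$ together with $x_\pm$, or multiply $U$ by a positive constant.

**Step 1: reduction to $c=1$.** Write $x_\pm=\bar x\pm d$ and put

$$
W(x)=e^{\delta x}\big(\cosh d-\cosh(x-\bar x)\big).
$$

This function is positive on $(x_-,x_+)$ and vanishes at the ends. So $U/W$ attains its minimum $\eta\ge0$ over that interval at some point $x_0$.

The function $\widehat U=U-\eta W$ has a double zero at $x_0$, and $e^{-\delta x}\widehat U$ is a linear combination of $1,e^x,e^{-x}$. Hence $\widehat U$ is a positive multiple of $e^{\delta x}(\cosh(x-x_0)-1)$. Up to translation and scaling, this is the function $U$ for $c=1$.

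Moreover $\widehat U(x_\pm)=u$ and $|\widehat U'(x_\pm)|\ge|U'(x_\pm)|$. Replacing $U$ by $\widehat U$ can therefore only decrease (10), and we may assume $c=1$.

**Step 2: an explicit formula.** For $c=1$ and $y=e^{x/n}$,

$$
U=(y^{n-1}-y^{-1})^2,\qquad \frac{U}{|U'|}=\frac n2\cdot\frac{|y^n-1|}{(n-1)y^n+1}.
$$

Put $t=y_-/y_+\in(0,1)$. The equation $U(x_-)=U(x_+)$ gives $y_+^n=(1+t)/(t+t^n)$. Substitution in (10) yields

$$
\frac{u\ell'}\ell=\frac{n-2}2\cdot\frac{1-t^n}{1-t^{n-2}}\Big(\frac1{D_1}+\frac1{D_2}\Big),
$$

where

$$
D_1=n-1+nt+t^n,\qquad D_2=t^{2-n}+nt+(n-1)t^2.
$$

Since $1-t^n>1-t^{n-2}$, it suffices to prove

$$
\frac{(n-2)^2}{n-4}\Big(\frac1{D_1}+\frac1{D_2}\Big)>1. \tag{11}
$$

**Step 3: reduction to $n=7$.** For $4<n\le7$, the logarithmic derivative of $(n-2)^2/(n-4)$ is

$$
\frac{n-6}{(n-2)(n-4)}\le\frac1{15}.
$$

Next, $\partial_nD_1=1+t+t^n\log t\ge1\ge D_1/14$. For $D_2$ we use $X\log X\ge X-1$ with $X=t^{2-n}$, together with $D_2\ge t^{-1}+t\geq2$:

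$$
\partial_nD_2\ge\frac{X-1}{n-2}+t+t^2\ge\frac{D_2-1}7\ge\frac{D_2}{14}.
$$

So the left side of (11) is decreasing in $n$.

**Step 4: the case $n=7$.** We must show $1/D_1+1/D_2>0.12$, where

$$
D_1=6+7t+t^7,\qquad D_2=t^{-5}+7t+6t^2.
$$

The function $D_1$ is increasing. The function $D_2$ is convex, with $D_2(0.5)=37$, $D_2(0.6)<20$ and $D_2(1)=14$.

* For $0<t\le0.33$ we have $D_1<8.32<25/3$, which suffices.
* For $0.33\le t\le0.5$ we have $D_1<25/3+7(t-0.33)$. The tangent line of $1/D$ at $25/3$ gives
$$
1/D_1>0.12-0.1008\,(t-0.33).
$$
The tangent line of $t^5$ at $0.4$ gives
$$
\frac1{D_2}=\frac{t^5}{1+7t^6+6t^7}\ge\frac{32}{37}\cdot0.128\,(t-0.32)>0.11\,(t-0.32).
$$
The sum of these bounds exceeds $0.12$.
* For $0.5\le t\le0.6$ the sum is at least $1/10.3+1/37>0.124$.
* For $0.6\le t<1$ the sum is at least $1/14+1/20>0.121$. ∎

**Proposition 5.** *If $7/6\le n\le7$ and $-1<c\le1$, then $T'(E)<0$ for all $E>E_0$, and $T(E)\to0$ as $E\to\infty$.*

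*Proof.* The range of $n$ is exactly $|\delta|\le5/7$. The substitution $w\mapsto-w$ shows that $T$ is even in $\delta$, so assume $0\le\delta\le5/7$. The limit is given by Lemma 3. Write $\varphi(u)=\arg(E+\zeta u)\in[0,\pi\delta]$.

If $\delta\le1/2$, the bracket in (9) has argument $\pi\delta-\frac32\varphi\in[-\pi/4,\pi/2]$. Its real part is nonnegative, and is positive for large $|x|$. Hence $T'<0$.

Now let $1/2<\delta\le5/7$, and put

$$
q(u)=\operatorname{Re}\big[\zeta^2(E+\zeta u)^{-5/2}\big].
$$

The real part in (9) equals $\frac32\int_U^\infty q(u)\,du$. By Fubini's theorem,

$$
-\tfrac43T'(E)=\int_0^\infty\ell(u)q(u)\,du.
$$

The argument $2\pi\delta-\frac52\varphi(u)$ decreases strictly from $2\pi\delta\in(\pi,3\pi/2)$ to $-\pi\delta/2\in(-\pi/2,0)$. So there is $u_*>0$ with $q<0$ on $(0,u_*)$ and $q>0$ on $(u_*,\infty)$.

Rotating the ray of integration in the beta integral gives

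$$
\int_0^\infty u^\sigma q(u)\,du=E^{\sigma-3/2}B\big(\sigma+1,\tfrac32-\sigma\big)\cos\big(\pi\delta(1-\sigma)\big)=0,
$$

because $\delta(1-\sigma)=1/2$. Therefore

$$
-\tfrac43T'(E)=\int_0^\infty\Big(\frac{\ell(u)}{u^\sigma}-\frac{\ell(u_*)}{u_*^\sigma}\Big)u^\sigma q(u)\,du.
$$

The function $\ell(u)/u^\sigma$ vanishes for $0<u\le\min U$ and is strictly increasing afterwards, by Lemma 4. The integrand is thus nonnegative, and positive for large $u$. ∎

## 4. Proofs of Theorems A and C

**Theorems A and C(1).** Let $\kappa=1$ and $7/6\le n\le7$, and fix $H$. By Lemma 1 and Proposition 5, $K$ is a strictly increasing bijection from $(0,g_0)$ onto

$$
\Big(2\operatorname{arccot}H,\ \frac{2\pi}{\sqrt{1+(n-1)\lambda_0^2}}\Big)\subset(0,2\pi).
$$

Let $m>1$. The number $2\pi/m$ exceeds the lower endpoint exactly when $H>\cot(\pi/m)$. It is below the upper endpoint exactly when $\lambda_0^2<(m^2-1)/(n-1)$. Since $nH=(n-1)\lambda_0-1/\lambda_0$ is increasing in $\lambda_0>0$, this is equivalent to $H<b_n(m)$. This proves the bijection.

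The closing criterion was established in Section 2. If $m$ is not an integer, Lemma 2 gives a self-intersection. If $m\ge2$ is an integer, then $H>\cot(\pi/m)\ge0$. Hence $z>0$ by (2), and Lemma 2 gives a simple closed profile. ∎

**Theorem C(2).** Here $\kappa=-1$, $\delta=0$ and $H=-\coth2\rho$. The function $T$ depends only on $E-2c$, so Proposition 5 with $c=0$ gives $T'<0$ for every $c$. By (6), $K$ is strictly increasing on $(g_0,\infty)$.

The constant solution satisfies $\lambda_0+1/\lambda_0=2H$ and $\lambda_0>1/\lambda_0$, so $\lambda_0=-\tanh\rho$. Thus $K\to-2\pi\cosh\rho$ as $g\to g_0$.

As $g\to\infty$ we have $E\to0>E_0$. The variable $w$ stays bounded, so $\lambda$ is bounded and $r$ is comparable to $g$. The period

$$
P=\frac1h\int_{V<E}\frac{e^{-w/2}\,dw}{\sqrt{E-V}}
$$

is also bounded. Since $\psi'=O(1/g)$, we get $\Theta\to0$.

At the turning points $\lambda^2=1-r^{-2}\to1$, while $\lambda(r_1)-\lambda(r_2)$ has a positive limit. Hence $z(r_1)>0>z(r_2)$ for large $g$, and (5) gives $K=\Theta-2\pi\to-2\pi$.

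So $|K|/2\pi$ takes each value in $(1,\cosh\rho)$ exactly once. The closing criterion is that of Section 2. Since $|K|>2\pi$, Lemma 2 always gives a self-intersection. ∎

## 5. Proof of Theorem B

The first assertion below is the known Euclidean behaviour near the cylinder (compare [LXX]). The second was observed numerically in [KM]. We prove both from one transform.

**Lemma 6.** *Let $c=1$. If $n\ge9$, then $T'(E_0)>0$. If $n=8$, then $T'(E)>0$ for some $E>E_0$.*

*Proof.* Put $\alpha=1-1/n$ and $\beta=1/n$, so that $\sqrt V=e^{-\beta w}(1+e^w)$. For $p>0$, Tonelli's theorem, the beta integral and the duplication formula give

$$
\begin{aligned}
\int_{E_0}^\infty T(E)E^{-1-p/2}dE
&=B\big(\tfrac12,\tfrac{p+1}2\big)\int_{\mathbb R}e^{\delta w}V^{-(p+1)/2}dw\\
&=\pi2^{-p}\,\frac{\Gamma(\alpha+\beta p)\Gamma(\beta+\alpha p)}{\Gamma(1+p/2)^2}.
\end{aligned}\tag{12}
$$

Let $\tau(t)=T(E_0e^{2t})/T(E_0)$. This is a bounded, positive, smooth function on $[0,\infty)$ with $\tau(0)=1$. By (12), for some constants $c_1,c_2$,

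$$
N(p):=p\int_0^\infty\tau(t)e^{-pt}dt
=c_1e^{c_2p}\,p\,\frac{\Gamma(\alpha+\beta p)\Gamma(\beta+\alpha p)}{\Gamma(1+p/2)^2}. \tag{13}
$$

As $p\to\infty$ we have $\log N(p)=\tau'(0)/p+O(p^{-2})$. In Stirling's expansion of $\log\Gamma(xp+y)$, the coefficient of $1/p$ is $(y^2-y+\frac16)/(2x)$. Comparing coefficients gives

$$
\tau'(0)=\frac1{12\alpha\beta}-\frac56=\frac{n^2-10n+10}{12(n-1)}.
$$

This is positive for $n\ge9$.

For $n=8$ we use a standard device from renewal theory. Suppose that $\tau'\le0$ everywhere. Then $N=1-F$, where

$$
F(p)=\int_0^\infty(-\tau'(t))e^{-pt}dt\in[0,1).
$$

Hence $-\log N=\sum_{j\ge1}F^j/j$ is the Laplace transform of a nonnegative measure, and so is $-(\log N)''$.

On the other hand, (13) and the formula $(\log\Gamma)''(x)=\int_0^\infty te^{-xt}(1-e^{-t})^{-1}dt$ give

$$
(\log N)''(p)=\int_0^\infty t\chi(t)e^{-pt}dt,\qquad
\chi(t)=\frac{e^{-7t}}{1-e^{-8t}}+\frac{e^{-t/7}}{1-e^{-8t/7}}-\coth t.
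$$

Uniqueness of Laplace transforms forces $\chi\le0$. But $e^{3/14}>1.2389$ and $2\sinh(2/7)<0.5793$, so

$$
\chi(\tfrac12)>e^{-7/2}+\frac{e^{3/14}}{2\sinh(2/7)}-\frac{e+1}{e-1}>0.030+2.138-2.164>0.
$$

This is a contradiction. ∎

*Proof of Theorem B.* For $-1<c\le1$ and $0<g\le g_0(c)$, define

$$
k_c(g)=2g\,T(g^{-2})+2\int_g^{g_0}T(x^{-2})\,dx.
$$

This function is positive and continuous in $(c,g)$, and $k_c'=-4T'(g^{-2})/g^2$. For $c<1$ it equals $hK$, by (7). Note that $c\to1$ as $H\to\infty$.

Take $c=1$. By Lemma 6, $T'$ is positive somewhere. Since $T>0$ and $T\to0$, it is also negative at some larger value of $E$. So there are $g_1<g_3<g_0$ with $k_1'(g_1)>0>k_1'(g_3)$. Hence some $g_2\in(g_1,g_3)$ satisfies

$$
k_1(g_2)>\max\{k_1(g_1),k_1(g_3)\}.
$$

Choose a nondegenerate closed interval $J$ strictly between the two sides. For large $H$, the interval $J$ still lies below $k_c(g_2)$ and above $k_c(g_1)$ and $k_c(g_3)$.

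For large $H$ there is also an integer $m\geq2$ with $2\pi h/m\in J$, since the admissible real values of $m$ fill an interval of length proportional to $h$. The equation $K=2\pi/m$ then has one solution in $(g_1,g_2)$ and another in $(g_2,g_3)$. Since $H>0$, we have $z>0$, so both hypersurfaces are compact and embedded by Lemma 2. They are not congruent, because their values of $g$ differ.

Now let $n\ge9$, and again take $c=1$. Since $T'(E_0)>0$, we have $\sup k_1>k_1(g_0)$. Also, $T$ attains its maximum at some $E_*=g_*^{-2}>E_0$. Formula (12) with $p=1$ says that $2\int_0^{g_0}T(x^{-2})\,dx=2$, so

$$
k_1(g_*)-2=2\int_0^{g_*}\big(T(E_*)-T(x^{-2})\big)dx>0.
$$

We may therefore choose $J$ strictly between $\max\{2,k_1(g_0)\}$ and $\sup k_1$.

As $H\to\infty$, the end values $k_c(0+)=2h\operatorname{arccot}H$ and $k_c(g_0(c))$ tend to $2$ and $k_1(g_0(1))$. So the preceding argument again gives two embedded hypersurfaces with $K=2\pi/m$, and now $2\pi/m$ exceeds both end values of $K$. By the endpoint computation in Section 4, which holds for every $n$, this means $H>\cot(\pi/m)$ and $H>b_n(m)$. ∎
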